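# The evaluation and norm formulas without Hecke algebras

Claude

*Autonomous unpublished manuscript*

Non-symmetric Macdonald polynomials go back to Opdam [O] in the differential setting and to Macdonald [M1] in the difference setting. The Main Theorem of Cherednik's paper [C2] gives their values at the point $t^{-\rho}$ and their norms, for all reduced root systems and independent parameters $q,t$. It is deduced there from the self-duality of the double affine Hecke algebra and from recurrence relations, whose proof passes through roots of unity.

The shortest route that we know in the literature is by intertwiners. It was opened by Knop [K] and Sahi [S1] for $GL_n$ and by Cherednik [C3] in general; see also [I, M2, St], [CR] for $GL_n$, and [S2] for the differential case. The polynomials are created one reflection at a time, and both formulas follow by induction. The main work lies in justifying the recursion. One first establishes the braid and Bernstein relations. For the affine reflection one needs a further commutation relation with the $Y$-operators, which is part of the duality theorem ([M2, 3.5–3.7], [H, 4.13–4.18]).

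In this paper we obtain the recursion from a triangular $2\times2$ matrix. Take a ball centered at a generic point of a wall of the alcove. If its boundary meets the weight lattice off the wall, it does so in just two points. The monomials in the closed ball, modulo those in the open ball, therefore span a plane. For a suitable $Y$-operator, all factors but one are diagonal on this plane, so its eigenvectors are immediate. Orthogonality lifts the resulting identity to the polynomials themselves. The affine reflection is handled together with the others.

We use no braid relations, commutativity of the $Y$-operators, Bernstein relations, duality, Bruhat order or constant term identity. The only facts quoted are elementary properties of Weyl groups, recalled in Section 1. Everything else, including the existence of the polynomials, is proved below.

The operators of Section 2, their unitarity and their triangularity are due to Cherednik [C1, C2]; for the description by signed alcove walks see [RY]. Section 3 adapts the eigenvector argument of [O, M1, C2]. The recursion itself, and the idea of deducing the two formulas from it, are in [C3]. Our contribution is the derivation of the recursion in Proposition 4.2, which we have not found elsewhere.

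## 1. Affine root systems

Let $R\subset\mathbb R^n$ be an irreducible reduced root system with $(\alpha,\alpha)=2$ for long roots. Fix positive roots $R_+$, with simple roots $\alpha_1,\dots,\alpha_n$ and maximal root $\theta$. Let $W$ be the Weyl group and $w_0$ its longest element. Put $\alpha^\vee=2\alpha/(\alpha,\alpha)$, so that $\theta^\vee=\theta$, and
$$B=\{b:\ (b,\alpha)\in\mathbb Z\ \text{ for all }\alpha\in R\},\qquad A_+=\textstyle\sum_{i=1}^n\mathbb Z_{\ge0}\,\alpha_i^\vee .$$
The dominant and antidominant points of $W(b)$ are denoted by $b_+$ and $b_-$. Recall that $W(b)\subset b_-+A_+$ for $b\in B$.

An *affine root* $\tilde\alpha=[\alpha,k]$, where $\alpha\in R$ and $k\in\mathbb Z$, is the function $z\mapsto(\alpha,z)+k$. We call $\alpha$ its linear part. Let $R^a_+$ be the set of affine roots which are positive on the alcove
$$C=\{z:\ 0<(\alpha,z)<1\ \text{ for }\alpha\in R_+\}.$$
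The smallest of them with linear part $\alpha$ is
$$\hat\alpha=[\alpha,0]\ \text{ if }\alpha>0,\qquad \hat\alpha=[\alpha,1]\ \text{ if }\alpha<0 .$$
Thus $0<\hat\alpha<1$ on $C$, and $\hat\alpha+\widehat{-\alpha}=1$.

Put $\alpha_0=[-\theta,1]$. The closure $\overline C$ is the simplex given by $\alpha_j\ge0$, $0\le j\le n$. We write $\bar\alpha_j$ for the linear part of $\alpha_j$, and $a_j=\bar\alpha_j^\vee$.

*Reduced decompositions.* The group $W^b$ is generated by $W$ and the translations $\tau_c$, $c\in B$. It contains the reflections $s_{\tilde\alpha}\langle z\rangle=z-\tilde\alpha(z)\alpha^\vee$. We put $s_j=s_{\alpha_j}$ and $\bar s_j=s_{\bar\alpha_j}$. The group acts on affine roots as on functions, so $\tau_c[\alpha,k]=[\alpha,k-(c,\alpha)]$.

We need the following standard facts ([B], [M2, Ch. 2]).

- The reflection $s_j$ permutes $R_+^a\setminus\{\alpha_j\}$.
- Each $\hat w\in W^b$ can be written as $\pi s_{j_l}\cdots s_{j_1}$, where $\pi$ permutes $R^a_+$. If $l$ is minimal (the decomposition is *reduced*), the roots
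$$\tilde\alpha^p=s_{j_1}\cdots s_{j_{p-1}}(\alpha_{j_p}),\qquad 1\le p\le l,\tag{1.1}$$
list without repetition the set $\lambda(\hat w)=\{\tilde\alpha\in R^a_+:\ \hat w(\tilde\alpha)\notin R^a_+\}$.
- Any $j$ with $\alpha_j\in\lambda(\hat w)$ can be taken as $j_1$.
- If $\hat w^{-1}(\alpha_j)\in R^a_+$, then the minimal $l$ for $s_j\hat w$ exceeds that for $\hat w$ by one.

For instance, $\tau_\theta=s_0s_\theta$ has a reduced decomposition with $\pi=1$, $j_l=0$ and all other $j_p>0$. Directly from the definition,
$$\lambda(\tau_c)=\{\hat\alpha+k:\ \alpha\in R,\ 0\le k<(c,\alpha)\}.\tag{1.2}$$

*Orderings.* For $b,d\in B$, write $b\le d$ if $d-b\in A_+$. As in [C2], put
$$d\succ b\quad\text{if}\quad b_-<d_-,\quad\text{or}\quad b_-=d_-\ \text{ and }\ b<d .$$
This is a partial order. It implies $|d|\le|b|$, because $|b|^2-|d|^2=-(d_--b_-,\,d_-+b_-)$. We also draw *arrows*
$$b\to b-k\alpha^\vee\qquad(\alpha\in R,\ k\in\mathbb Z,\ 0<k<\hat\alpha(b)).\tag{1.3}$$
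We say that $d$ is *below* $b$ if a nonempty chain of arrows leads from $b$ to $d$.

**Lemma 1.1.** *If $b\to d$, then $|d-z|\le|b-z|$ for all $z\in\overline C$, and $d\succ b$. In particular, the arrows form no cycles.*

*Proof.* For $d=b-k\alpha^\vee$ as in (1.3),
$$|b-z|^2-|d-z|^2=k\,|\alpha^\vee|^2\,\bigl(\hat\alpha(b)-k-\hat\alpha(z)\bigr)\ge0 .$$
Next, either $0<k<(\alpha,b)$, or $\alpha<0$ and $k=(\alpha,b)$. In the second case $d=s_\alpha(b)>b$. In the first case $d$ is strictly between $b$ and $s_\alpha(b)$. Then $|d|<|b|$, and $d_-$ is a convex combination of two points of $b_-+A_+$. Since $d_--b_-$ lies in the coroot lattice, $d_->b_-$. ∎

*Crossing a wall.* Let $b\in B$ and $z\in C$. For an integer $k$, the inequality $k<(\alpha,b-z)$ is equivalent to $k<\hat\alpha(b)$. Hence $b-z$ lies in an open Weyl chamber independent of $z$, and we can define $w_b\in W$ by
$$w_b(R_+)=\{\alpha:\ (\alpha,b-z)>0\}=\{\alpha:\ \hat\alpha(b)>0\}.$$
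Letting $z\to0$ gives $b=w_b(b_+)$. Put
$$J_b=\{(\alpha,k)\in R_+\times\mathbb Z:\ 0<k<(w_b(\alpha),\,b-z)\}.$$
This set labels the arrows leaving $b$. Explicitly, it is given by
$$0<k<(\alpha,b_+)\ \text{ if }\ w_b(\alpha)>0,\qquad 0<k\le(\alpha,b_+)\ \text{ if }\ w_b(\alpha)<0.\tag{1.4}$$

**Lemma 1.2.** *Let $b\in B$, $0\le j\le n$, $m=\alpha_j(b)>0$, and $b'=s_j\langle b\rangle=b-ma_j$. Then:*

i) *$b'\to b$;*

ii) *$w_{b'}=\bar s_jw_b$, and $J_{b'}$ is obtained from $J_b$ by adding the one new pair $(w_b^{-1}(\bar\alpha_j),m)$;*

iii) *there is $z_0\in\overline C$ with $\alpha_j(z_0)=0$ such that the sphere with center $z_0$ through $b$ meets $B$ exactly in $b$ and $b'$.*

*Proof.* i) Use (1.3) for $b'$ with $\alpha=-\bar\alpha_j$ and $k=m$. Here $\hat\alpha(b')=1-\alpha_j(b')=1+m$.

ii) For $\gamma\in R$ and $z\in C$ we have $(\bar s_j(\gamma),b'-z)=(\gamma,b-s_j\langle z\rangle)$. Given an integer $k\ge0$, the function $y\mapsto(\gamma,b-y)-k$ is an affine root. It has the same sign at $z$ and at $s_j\langle z\rangle$ unless it equals $\pm\alpha_j$. Its value at $b$ is $-k\le0$, so it is not $\alpha_j$. It equals $-\alpha_j$ exactly when $(\gamma,k)=(\bar\alpha_j,m)$, and then its sign changes from minus to plus. The case $k=0$ gives the first claim, and the cases $k>0$ give the second.

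iii) For $d\in B\setminus\{b,b'\}$, the points equidistant from $b$ and $d$ form a hyperplane different from $\{\alpha_j=0\}$. Countably many such hyperplanes cannot cover the facet $\overline C\cap\{\alpha_j=0\}$. ∎

## 2. Basic operators

Take independent parameters $q$ and $t_\alpha$, where $t_\alpha$ depends only on the length of $\alpha$. Put $q_\alpha=q^{2/(\alpha,\alpha)}$, $t_j=t_{\bar\alpha_j}$ and $q_j=q_{\bar\alpha_j}$. Choose an integer $N>0$ with $N(B,B)\subset\mathbb Z$, and let $K=\mathbb C(q^{1/N},t_\alpha^{1/2})$.

The algebra $K[x]$ has the basis $x_b$, $b\in B$, with $x_bx_c=x_{b+c}$. It carries the involution $*$ inverting $x_b$, $q^{1/N}$ and $t_\alpha^{1/2}$. The group $W^b$ acts on it by
$$w(x_b)=x_{w(b)},\qquad \tau_c(x_b)=q^{-(c,b)}x_b ,$$
and this action commutes with $*$. For $\tilde\alpha=[\alpha,k]$, put $X_{\tilde\alpha}=q_\alpha^kx_{\alpha^\vee}$, and let $X_j=X_{\alpha_j}$. Then
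$$\hat w(X_{\tilde\alpha})=X_{\hat w(\tilde\alpha)},\qquad s_{\tilde\alpha}(x_b)=X_{\tilde\alpha}^{-(b,\alpha)}x_b .$$
We evaluate polynomials at the points $t^{\pm\rho}$ and $\#b$ defined by
$$x_c(t^{\pm\rho})=\prod_{\alpha\in R_+}t_\alpha^{\pm(c,\alpha)/2},$$
$$x_c(\#b)=q^{(c,b)}\,x_{w_b^{-1}(c)}(t^\rho)=q^{(c,b)}\prod_{\hat\alpha(b)>0}t_\alpha^{(c,\alpha)/2}.\tag{2.1}$$
In particular, $\#0=t^{-\rho}$.

*The pairing.* Let
$$\mu=\prod_{\tilde\alpha\in R^a_+}\frac{1-X_{\tilde\alpha}}{1-t_\alpha X_{\tilde\alpha}},\qquad \langle f,g\rangle=\frac{\langle\mu fg^*\rangle}{\langle\mu\rangle},$$
where $\langle\,\cdot\,\rangle$ is the coefficient of $x_0$ and each factor is expanded in powers of $X_{\tilde\alpha}$.

To see that this makes sense, fix $z\in C$ and give $q^kx_b$ the degree $k+(b,z)$. The $X_{\tilde\alpha}$ in the product have positive degrees, and only finitely many of these degrees lie under any bound. So the coefficient of each $x_b$ in $\mu$ belongs to $\mathbb Z[t_\alpha][[q]]$. We regard the pairing as taking values in $\mathbb C(t_\alpha^{1/2})((q^{1/N}))\supset K$. It is linear in $f$ and $*$-linear in $g$; no Hermitian symmetry will be needed.

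When all $t_\alpha=1$ we have $\mu=1$. Hence $\langle\mu\rangle\neq0$, and every finite set of monomials has a nonsingular Gram matrix. So *the pairing is nondegenerate on the span of any finite set of monomials.*

Call an invertible $K$-linear operator *unitary* if it preserves the pairing. Multiplication by $X_{\tilde\alpha}$ is unitary. So is every $\pi\in W^b$ permuting $R^a_+$, since it preserves $\mu$ and the constant term.

*Demazure–Lusztig operators.* Given $\tilde\alpha$, abbreviate $X=X_{\tilde\alpha}$, $s=s_{\tilde\alpha}$, $t=t_\alpha$ and $h=t^{1/2}-t^{-1/2}$. Define operators on $K[x]$ by
$$\nabla=t^{-1/2}\,\frac{1-tX}{1-X}\,(s-1),\qquad T_{\tilde\alpha}=t^{1/2}+\nabla,\qquad T_j=T_{\alpha_j}.\tag{2.2}$$
The coefficient of $s-1$ and its image under $s$ add up to $t^{1/2}+t^{-1/2}$. Hence $\nabla^2=-(t^{1/2}+t^{-1/2})\nabla$, that is,
$$T_{\tilde\alpha}^{-1}=t^{-1/2}+\nabla=T_{\tilde\alpha}-h .$$
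Clearly $\hat wT_{\tilde\alpha}\hat w^{-1}=T_{\hat w(\tilde\alpha)}$.

**Lemma 2.1.** *The operators $T_0,\dots,T_n$ are unitary.*

*Proof.* It suffices to show that $\nabla$ is self-adjoint for $\tilde\alpha=\alpha_j$. Note that $\nabla$ commutes with $*$. Let $\mu_j$ be the product $\mu$ with the factor for $\alpha_j$ omitted. It is $s_j$-invariant, and $\mu\,\nabla(f)=t^{-1/2}\mu_j\,(s_j(f)-f)$. Therefore
$$\langle\mu\,\nabla(f)\,g^*\rangle-\langle\mu f\,\nabla(g^*)\rangle=t^{-1/2}\bigl\langle\mu_j\,\bigl(s_j(f)g^*-f\,s_j(g^*)\bigr)\bigr\rangle .$$
The series on the right changes sign under $s_j$, so its constant term is zero. ∎

Put $G_{\tilde\alpha}=s_{\tilde\alpha}T_{\tilde\alpha}^{\pm1}$, where the exponent is the sign of the linear part $\alpha$. We have $sT_{\tilde\alpha}=t^{1/2}+h(X^{-1}-1)^{-1}(1-s)$ and $sT_{\tilde\alpha}^{-1}=sT_{\tilde\alpha}-hs$. For either sign, with $m=\hat\alpha(b)$, this gives
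$$G_{\tilde\alpha}(x_b)=\Bigl(t^{1/2}+h\,\frac{1-X^{-m}}{X^{-1}-1}\Bigr)x_b=
\begin{cases}\bigl(t^{-1/2}-h\sum_{0<k<m}X^{-k}\bigr)x_b,& m>0,\\[4pt] \bigl(t^{1/2}+h\sum_{0<k<1-m}X^{k}\bigr)x_b,& m\le0.\end{cases}\tag{2.3}$$
The two sums run over the arrows (1.3) for $\alpha$ and for $-\alpha$, respectively.

Given $c\in B$ and a reduced decomposition $\tau_c=\pi s_{j_l}\cdots s_{j_1}$, put
$$Y_c=\tau_c\,G_{\tilde\alpha^l}\cdots G_{\tilde\alpha^1}\tag{2.4}$$
with the roots (1.1). Everything below holds for each choice of the decomposition.

**Lemma 2.2.** *The operator $Y_c$ is unitary, and $Y_c(x_b)-x_c(\#b)^{-1}x_b$ is a combination of the $x_d$ with $d$ below $b$.*

*Proof.* Let $v_p=s_{j_1}\cdots s_{j_p}$, and let $\varepsilon_p=\pm1$ be the sign of the linear part of $\tilde\alpha^p$. Then $G_{\tilde\alpha^p}=v_pT_{j_p}^{\varepsilon_p}v_{p-1}^{-1}$. The product telescopes to
$$Y_c=\pi\,T_{j_l}^{\varepsilon_l}\cdots T_{j_1}^{\varepsilon_1},\tag{2.5}$$
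which is unitary.

By (2.3), each factor of (2.4) sends $x_b$ to a multiple of $x_b$ plus monomials below it. By (1.2), a root $\alpha$ with $(c,\alpha)>0$ is the linear part in exactly $(c,\alpha)$ of the factors, and no other roots occur. Each of these factors contributes $t_\alpha^{-1/2}$ to the diagonal entry if $\hat\alpha(b)>0$, and $t_\alpha^{1/2}$ otherwise. Together with $q^{-(c,b)}$ from $\tau_c$, this gives the inverse of (2.1). ∎

Finally, let
$$S_j=T_j\ \ (j>0),\qquad S_0=X_0^{-1}T_0^{-1}.$$
These operators are unitary. For all $0\le j\le n$,
$$S_j=\sigma_jG_{\alpha_j},\qquad\text{where}\quad\sigma_j(x_b)=X_j^{-\alpha_j(b)}x_b .\tag{2.6}$$
Indeed, $\sigma_j=s_j$ for $j>0$ and $\sigma_0=X_0^{-1}s_0$. Note that $\sigma_j(x_b)$ is proportional to $x_{s_j\langle b\rangle}$.

## 3. Orthogonal polynomials

Let $\Sigma_*(b)$ be the span of the $x_d$ with $d\succ b$. The *non-symmetric Macdonald polynomial* $e_b$, $b\in B$, is defined by
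$$e_b-x_b\in\Sigma_*(b),\qquad\langle e_b,\Sigma_*(b)\rangle=0.\tag{3.1}$$
By nondegeneracy there is at most one solution.

**Proposition 3.1.** *The polynomials $e_b\in K[x]$ exist, and $e_b-x_b$ is a combination of the $x_d$ with $d$ below $b$. Moreover, $\langle e_b,e_d\rangle=0$ for $b\ne d$, and*
$$Y_c(e_b)=x_c(\#b)^{-1}e_b\qquad(c\in B).\tag{3.2}$$

*Proof.* Fix $r>0$. Choose $c\in B$ such that the numbers $(c,b)$ are pairwise distinct for $|b|\le r$. On the span of these $x_b$, the operator $Y_c$ is triangular with distinct eigenvalues $y_b=x_c(\#b)^{-1}$. So it has eigenvectors $E_b$ equal to $x_b$ plus monomials below $b$.

Since $y_d^*=y_d^{-1}$, unitarity gives $\langle E_b,E_d\rangle=y_by_d^{-1}\langle E_b,E_d\rangle$. Thus $\langle E_b,E_d\rangle=0$ for $b\ne d$. By Lemma 1.1, the $E_d$ with $d\succ b$ span $\Sigma_*(b)$, and $E_b$ satisfies (3.1). As $r$ is arbitrary, this proves everything except (3.2).

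Now take any $Y_c$. It is unitary and maps $\Sigma_*(b)$ onto itself. Hence $x_c(\#b)Y_c(e_b)$ also satisfies (3.1), and so equals $e_b$. ∎

## 4. Recursion, applications

We can now state the Main Theorem of [C2]. Put $\epsilon_b=e_b/e_b(t^{-\rho})$; the first formula below shows that the denominator is nonzero.

**Main Theorem 4.1.** *For every $b\in B$,*
$$e_b(t^{-\rho})=x_{b_-}(t^\rho)\prod_{(\alpha,k)\in J_b}\frac{1-q_\alpha^k\,t_\alpha\,x_{\alpha^\vee}(t^\rho)}{1-q_\alpha^k\,x_{\alpha^\vee}(t^\rho)},\tag{4.1}$$
$$\langle\epsilon_b,\epsilon_b\rangle=\prod_{(\alpha,k)\in J_b}\frac{t_\alpha^{1/2}-q_\alpha^k\,t_\alpha^{-1/2}\,x_{\alpha^\vee}(t^\rho)}{t_\alpha^{-1/2}-q_\alpha^k\,t_\alpha^{1/2}\,x_{\alpha^\vee}(t^\rho)},\tag{4.2}$$
*where $J_b$ is given by* (1.4).

We have corrected a misprint in the index set. The arXiv text of [C2] separates the two cases of (1.4) by the sign of $(\alpha^\vee,-w_0(b))$. That rule says nothing when this number vanishes. It also gives $(\alpha_2,1)$ in place of $(\alpha_1,2)$ for $R=A_2$ and $b=s_1(2b_1+b_2)$, where $b_1,b_2$ are the fundamental coweights. The proof in [C2] takes its products over $\lambda(\pi_b)$, where $\pi_b=\tau_bw_bw_0$, and
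$$\lambda(\pi_b)=\{[w_0(\alpha),k]:\ (\alpha,k)\in J_b\}.$$
The factors in (4.1) and (4.2) are unchanged by $\alpha\mapsto-w_0(\alpha)$. So these are the formulas intended there.

*One step.* Let $b,j,m,b'$ be as in Lemma 1.2. Put $t=t_j$ (the symbol $t^{\pm\rho}$ keeps its meaning), and
$$\xi=X_j(\#b)=q_j^m\,x_{w_b^{-1}(a_j)}(t^\rho),\qquad\kappa=\frac{1-t}{1-\xi}.$$
Thus $\xi$ is the value of $q_\alpha^kx_{\alpha^\vee}(t^\rho)$ at the pair by which $J_{b'}$ differs from $J_b$. Since $b-b'=ma_j$ and $w_{b'}=\bar s_jw_b$, formula (2.1) gives
$$x_c(\#b)=\xi^{(c,\bar\alpha_j)}\,x_c(\#b').\tag{4.3}$$
Let $\eta=1$ for $j>0$ and $\eta=q^{-m}$ for $j=0$, so that $\sigma_j(x_b)=\eta x_{b'}$.

**Proposition 4.2.** *In this notation,*
$$\eta\,e_{b'}=(t^{1/2}S_j+\kappa)\,e_b.\tag{4.4}$$

*Proof.* Take $z_0$ from Lemma 1.2 iii). Let $U$ and $U'$ be the spans of the $x_d$ with $|d-z_0|<|b-z_0|$ and with $|d-z_0|\le|b-z_0|$, respectively. The quotient $U'/U$ has the basis
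$$u=x_b,\qquad u'=\sigma_j(u)=X_j^{-m}u=\eta x_{b'} .$$
By Lemma 1.1, all the $G_{\tilde\alpha}$ preserve $U$ and $U'$, and both spaces are spanned by the corresponding $e_d$. They are also preserved by $\sigma_j$, because $s_j$ fixes $z_0$.

We compute modulo $U$. The points strictly between $b$ and $b'$ lie in the open ball, so (2.3) becomes
$$G_{\alpha_j}(u)\equiv t^{-1/2}u,\qquad G_{\alpha_j}(u')\equiv t^{1/2}u'+(t^{1/2}-t^{-1/2})u.\tag{4.5}$$
If $\alpha\ne\pm\bar\alpha_j$, then $G_{[\alpha,k]}$ is diagonal in the basis $u,u'$. Indeed, it moves exponents only in the direction of $\alpha^\vee$, which is not parallel to $b-b'$.

Choose $c\in B$ with $(c,\bar\alpha_j)=1$. This is possible because $\bar\alpha_j$ is $W$-conjugate to one of $\alpha_1,\dots,\alpha_n$. By (1.2), the set $\lambda(\tau_c)$ contains $\alpha_j$ and no other root with linear part $\pm\bar\alpha_j$. Take a reduced decomposition of $\tau_c$ with $j_1=j$. Then (2.4) shows that on $U'/U$
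$$Y_c=\Delta\,G_{\alpha_j}\quad\text{with $\Delta$ diagonal.}$$
By Lemma 2.2 and (4.3), the diagonal entries of $Y_c$ are $y=x_c(\#b)^{-1}$ and $\xi y$. Comparing with (4.5), we get
$$Y_c(u)\equiv y\,u,\qquad Y_c(u')\equiv\xi y\,u'+(t-1)\,y\,u .$$
The eigenvector for $\xi y$ is $u'+\kappa u$. Hence $\eta e_{b'}\equiv u'+\kappa u$ by (3.2).

Since $b'\to b$, the point $b'$ is not below $b$, and so $e_b\equiv u$. By (2.6) and (4.5), $t^{1/2}S_j(e_b)\equiv u'$. Thus the difference of the two sides of (4.4) lies in $U$.

This difference is also orthogonal to $U$. For $e_b$ and $e_{b'}$ this follows from Proposition 3.1. For $S_j(e_b)$ it holds because $S_j$ is unitary and $S_j(U)=U$. The pairing is nondegenerate on $U$, so the difference is zero. ∎

*Proof of the Main Theorem.* We use induction on $|J_b|$. If $b\in\overline C$, then $b=b_+$ and no arrows leave $b$. So $J_b=\emptyset$ and $e_b=x_b$, and both formulas hold because $x_{b_+}(t^{-\rho})=x_{b_-}(t^\rho)$.

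Any other point $b'\in B$ has $\alpha_j(b')<0$ for some $j$. Then $b=s_j\langle b'\rangle$ is as in Lemma 1.2, and $|J_b|=|J_{b'}|-1$. It remains to pass from $b$ to $b'$.

*The value.* Write $\{f\}=f(t^{-\rho})$. For $i>0$ we have $\{1-t_iX_i\}=0$, so (2.2) gives $\{T_i(f)\}=t_i^{1/2}\{f\}$. If $j>0$, then $b'_-=b_-$, and (4.4) yields
$$\{e_{b'}\}=(t+\kappa)\{e_b\}=\frac{1-t\xi}{1-\xi}\,\{e_b\},$$
as required.

Let $j=0$. Use the decomposition of $\tau_\theta$ mentioned in Section 1. All signs in (2.5) are positive by (1.2), so $Y_\theta=T_0T'$, where $T'$ is a product of operators $T_i$ with $i>0$. Let $\chi$ be the product of the corresponding $t_i^{1/2}$. Then $\{T'(f)\}=\chi\{f\}$ and $T'(1)=\chi$. Applying $Y_\theta$ to $e_0=1$ gives $t^{1/2}\chi=x_\theta(t^\rho)$. Since $S_0=q^{-1}x_\theta\,T'\,Y_\theta^{-1}$, we obtain
$$\{t^{1/2}S_0(e_b)\}=q^{-1}x_\theta(t^{-\rho})\;t^{1/2}\chi\;x_\theta(\#b)\,\{e_b\}=\xi^{-1}\{e_b\}.$$
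Therefore
$$\{e_{b'}\}=q^m(\xi^{-1}+\kappa)\{e_b\}=q^m\xi^{-1}\,\frac{1-t\xi}{1-\xi}\,\{e_b\}.$$
On the other hand, $b'_+=w_b^{-1}s_\theta(b')=b_++w_b^{-1}(a_0)$. Evaluating $x_{b'_+}$ at $t^{-\rho}$ gives
$$x_{b'_-}(t^\rho)=q^m\xi^{-1}\,x_{b_-}(t^\rho).$$
This completes the proof of (4.1).

*The norm.* By (4.4), $t^{1/2}S_j(e_b)=\eta e_{b'}-\kappa e_b$. The operator $t^{1/2}S_j$ is unitary, $\eta\eta^*=1$, and $e_b,e_{b'}$ are orthogonal. Hence
$$\langle e_{b'},e_{b'}\rangle=(1-\kappa\kappa^*)\,\langle e_b,e_b\rangle=\frac{(t-\xi)(1-t\xi)}{t\,(1-\xi)^2}\,\langle e_b,e_b\rangle .$$
The formulas just obtained for the values give, for every $j$,
$$\{e_{b'}\}\{e_{b'}\}^*=\frac{(1-t\xi)^2}{t\,(1-\xi)^2}\,\{e_b\}\{e_b\}^* .$$
Dividing,
$$\langle\epsilon_{b'},\epsilon_{b'}\rangle=\frac{t^{1/2}-t^{-1/2}\xi}{t^{-1/2}-t^{1/2}\xi}\,\langle\epsilon_b,\epsilon_b\rangle .$$
This is the new factor in (4.2). ∎
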